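\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\So}{\mathring{S}^1}
\newcommand{\HS}{{\rm HS}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Dirichlet--Neumann gap on the Heisenberg group]{The gap between Dirichlet and Neumann eigenvalues on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

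\begin{abstract}
Let $\Omega$ be an open set of finite measure and finite perimeter in the Heisenberg group $\Hn$, $n\geq1$, and let $Q=2n+2$. We prove that the Neumann counting function of the sub-Laplacian exceeds the Dirichlet one by at least $(\kappa_n\Per(\Omega)-o(1))\lambda^{(Q-1)/2}$, where $\kappa_n$ is explicit and best possible. Thus for large $j$ the index shift in the inequality $\lambda_{j+1}^N<\lambda_j^D$ of Frank and Laptev can be raised from one to the optimal order $j^{1-1/Q}$. We also show that the shift tends to infinity for every bounded open set in every non-abelian Carnot group.
\end{abstract}

\maketitle

\section{Introduction and main result}

A classical question about the Laplacian on a bounded domain in $\R^d$ is for which integers $\ell$ the Neumann and Dirichlet eigenvalues satisfy
\begin{equation}\label{eq:shift}
\lambda_{j+\ell}^N\leq\lambda_j^D \,.
\end{equation}
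For convex domains one can take $\ell=d$, by results of Payne \cite{Pay} and of Levine and Weinberger \cite{LW}. Friedlander \cite{Fri} and Filonov \cite{Fi} proved \eqref{eq:shift} with $\ell=1$ for general domains, and Rohleder \cite{Roh} with $\ell=2$ for simply connected planar ones. Levine and Weinberger also asked whether $\ell$ may grow with $j$. Freitas and Gama \cite{FG} deduced a shift of order $j^{1-1/d}$ for large $j$ from the two-term Weyl law, which requires a regular boundary and a hypothesis on periodic billiard orbits \cite{Ivr}. Bounds without such a hypothesis are due to Safarov and Filonov \cite{SF}, and bounds in high dimensions to Filonov \cite{Fi2}. For Riemannian manifolds see \cite{Maz,HMZ}.

On the Heisenberg group, after a partial result of Hansson \cite{Han}, Frank and Laptev \cite{FL} proved \eqref{eq:shift} with $\ell=1$ and strict inequality for all domains. Frank, Helffer and Laptev \cite{FHL} extended this to Carnot groups. They posed the problem of obtaining a shift of two or more, possibly under geometric or topological assumptions. In this paper we determine how large the shift is on the Heisenberg group at high energy. It is governed by the perimeter, and no hypothesis on the geodesic flow is needed.

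We write $\Hn=\R^{2n}\times\R$ with points $(z,t)$, $z=(x_1,y_1,\ldots,x_n,y_n)$, and product $(z,t)\circ(z',t')=(z+z',t+t'-2\sum_j(x_jy_j'-y_jx_j'))$. The homogeneous dimension is $Q=2n+2$. Let
$$
X_j=\partial_{x_j}+2y_j\partial_t\,,\qquad Y_j=\partial_{y_j}-2x_j\partial_t\,,\qquad L=-\sum_{j=1}^n(X_j^2+Y_j^2)\,,
$$
and $\nabla u=(X_1u,Y_1u,\ldots,X_nu,Y_nu)$. For an open set $\Omega$, let $S^1(\Omega)$ be the space of $u\in L_2(\Omega)$ with $\nabla u\in L_2(\Omega)$, and let $\So(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in it. The form $\int_\Omega|\nabla u|^2$ on these two spaces defines the Neumann and Dirichlet sub-Laplacians $L_\Omega^N$ and $L_\Omega^D$. If $\Omega$ has finite measure, then $L_\Omega^D$ has discrete spectrum. We do not assume this for $L_\Omega^N$, and $\lambda_j(\cdot)$ denotes the $j$-th min-max value. Our object is the gap
$$
\G_\Omega(\lambda):=\dim\ran\chi_{[0,\lambda)}(L_\Omega^N)-\dim\ran\chi_{[0,\lambda]}(L_\Omega^D)\,.
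$$
Note that $\G_\Omega(\lambda_j(L_\Omega^D))\geq\ell$ implies $\lambda_{j+\ell}(L_\Omega^N)<\lambda_j(L_\Omega^D)$. The horizontal perimeter is
$$
\Per(\Omega):=\sup\Big\{\int_\Omega\nabla\cdot\Phi\ :\ \Phi\in C_0^\infty(\Hn;\R^{2n}),\ |\Phi|\leq1\Big\}.
$$
Finally, let $\mu_j^N(\theta)<\mu_j^D(\theta)$, $j\in\N$, be the Neumann and Dirichlet eigenvalues of $-\partial_x^2+(x-\theta)^2$ on $(0,\infty)$, and put
\begin{multline}\label{eq:kappa}
\kappa_n:=\frac{1}{(2n+1)(2\pi)^{n+1}}\sum_{k=0}^\infty\binom{k+n-2}{k}\sum_{j=1}^\infty\int_\R\Big[\big(\mu_j^N(\theta)+2k+n-1\big)^{-n-\frac12}\\
-\big(\mu_j^D(\theta)+2k+n-1\big)^{-n-\frac12}\Big]\,d\theta\,.
\end{multline}
For $n=1$ only the term $k=0$ is present, with coefficient one. Clearly $\kappa_n>0$, and we will see in Section \ref{sec:ext} that $\kappa_n<\infty$.

\begin{theorem}\label{main}
Let $n\geq1$ and let $\Omega\subset\Hn$ be a non-empty open set of finite measure and finite perimeter. Then
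\begin{equation}\label{eq:main}
\liminf_{\lambda\to\infty}\lambda^{-(Q-1)/2}\,\G_\Omega(\lambda)\geq\kappa_n\Per(\Omega)\,.
\end{equation}
In particular, there is a constant $c_n>0$, depending only on $n$, such that
\begin{equation}\label{eq:index}
\lambda_{j+\lceil c_nj^{1-1/Q}\rceil}(L_\Omega^N)<\lambda_j(L_\Omega^D)\qquad\text{for all sufficiently large}\ j\,.
\end{equation}
\end{theorem}

\begin{remark}
Every bounded Lipschitz domain has finite perimeter, but the theorem also allows characteristic points, slits, cusps and infinitely many holes. For bounded smooth domains equality holds in \eqref{eq:main}, and the exponent in \eqref{eq:index} cannot be increased (Theorem \ref{sharp}). Without any assumption on the boundary, and on any non-abelian Carnot group, we prove that $\G_\Omega(\lambda)\to\infty$ for bounded $\Omega$ (Theorem \ref{carnot}).

We point out what is not proved. The index from which \eqref{eq:index} holds depends on $\Omega$, so we do not obtain a shift of two for all $j$. For sets of infinite perimeter we obtain no rate. The upper bound that matches \eqref{eq:main} is proved in the mean and not for each $\lambda$.
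\end{remark}

Let us compare our proof with the earlier ones. As in \cite{Fri,Fi,FL}, we look for solutions of
\begin{equation}\label{eq:trial}
Lu=\lambda u\ \text{ in }\Omega\,,\qquad\int_\Omega|\nabla u|^2<\lambda\int_\Omega|u|^2 .
\end{equation}
A space of such functions adds its dimension to the gap. The solutions used in \cite{FL,FHL} are bounded on the whole group. We use instead edge states, which decay away from the boundary and are familiar from the magnetic Neumann problem \cite{FH,Fr}. Near almost every boundary point the set $\Omega$ is close in measure to a half-space, and this produces the right number of \emph{approximate} solutions of \eqref{eq:trial}.

The difficulty is to make them exact. The error is small but has no rate, while $L_\Omega^D$ may have many eigenvalues arbitrarily close to $\lambda$. We show in Subsection \ref{sec:solve} that an error located near a hypersurface can be removed at a cost independent of the size of $\Omega$, after discarding an arbitrarily small fraction of the trial functions. This is the main new step, and it uses the non-commutativity of the group. A wave on $\Hn$ with non-zero vertical frequency circles instead of travelling horizontally. As a result, cutting off a solution at scale $\rho$ spreads its energy in effect by $\rho^{-3/2}$, where in $\R^d$ the spread would be $\rho^{-1}$.

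\section{Proof of Theorem \ref{main}}

With the dilations $\delta_r(z,t)=(rz,r^2t)$ we have $\G_\Omega(h^{-2})=\G_{\delta_{1/h}\Omega}(1)$, so we work at energy one. We put
$$
H:=L-1\,,\qquad\|u\|_{\pm1}:=\|(L+1)^{\pm1/2}u\|\,,\qquad\q_\Omega(u):=\int_\Omega\big(|\nabla u|^2-|u|^2\big)\,,
$$
where $\|\cdot\|$ is the norm of $L_2(\Hn)$. Thus $\|\cdot\|_1$ is the norm of $S^1(\Hn)$ and $\|\cdot\|_{-1}$ that of its dual $S^{-1}$. Functions in $\So(\Omega)$ are extended by zero. The operator $L$ has no eigenvalues in $L_2(\Hn)$. Indeed, it is injective, and if it had one positive eigenvalue then by dilation it would have uncountably many.

We use the left-invariant distance generated by $\max\{|z|,|t|^{1/2}\}$. Its open balls are $K(p,r)$, with $K_r:=K(0,r)$, and $U_\rho$ is the open $\rho$-neighborhood of a set $U$. The letter $C$ denotes constants depending only on $n$.

\subsection{Sources near a hypersurface}\label{sec:solve}

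The following proposition solves $Hw=f$ in $\Omega$, with no boundary condition. The bound on $w$ does not depend on $\Omega$.

\begin{proposition}\label{solve}
There is a constant $\rho_*\geq1$, depending only on $n$, with the following property. Let $\Omega\subset\Hn$ be open and of finite measure, let $U\subset\Hn$ be a bounded Borel set, and let $\rho_*\leq\rho_0\leq\rho_1$. Assume that
$$
|U_\rho|\leq M\rho\qquad\text{for}\ \rho_0\leq\rho\leq\rho_1\,.
$$
Then there are a subspace $Y\subset L_2(U\cap\Omega)$ of codimension at most
\begin{equation}\label{eq:codim}
C\big(M\rho_0^{-1/2}+|\Omega|\,\rho_1^{-2}\big)
\end{equation}
and a linear map $Y\ni f\mapsto w\in S^1(\Hn)$ such that $Hw=f$ in $\Omega$ and $\|w\|_1\leq\rho_0^2\|f\|$.
\end{proposition}

The proof uses the joint spectral resolution of $L$ and $B:=-4i\partial_t$; see \cite{Str,HL}. After a Fourier transform in $t$, the operator $B$ becomes a number $b$ and $L$ becomes the Landau operator. Its levels are $|b|(2k+n)$, $k\geq0$, with densities $\binom{k+n-1}{k}(|b|/2\pi)^n$. In particular $|B|\leq L$. For a Borel set $E\subset\R^2$ the projection $P_E:=\chi_E(L,B)$ satisfies $\|P_E\chi_U\|_\HS^2=m(E)|U|$, where
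$$
m(E)=\frac1{8\pi}\sum_{k=0}^\infty\binom{k+n-1}{k}\int_\R\chi_E\big(|b|(2k+n),b\big)\Big(\frac{|b|}{2\pi}\Big)^n\,db\,.
$$
Summing over an orthonormal basis we obtain a counting principle. If $W$ is a space of functions vanishing outside $U$, then
\begin{equation}\label{eq:count}
\|P_Ev\|^2\geq\tfrac12\|v\|^2\ \text{ for all }v\in W\qquad\Longrightarrow\qquad\dim W\leq2\,m(E)\,|U|\,.
\end{equation}
For $0<\epsilon\leq1/2$ and $0<\beta\leq\infty$ we have
\begin{equation}\label{eq:window}
m\big(\{|L-1|\leq\epsilon,\ |B|\leq\beta\}\big)\leq C\epsilon\min\{\beta,1\}\,,
\end{equation}
because level $k$ contributes at most $C\epsilon(2k+n)^{-2}$, and contributes only if $2k+n\geq1/(2\beta)$.

\begin{lemma}\label{local}
Let $\rho\geq\rho_*$, where $\rho_*$ is a sufficiently large constant depending only on $n$. Let $U$ be bounded and let $W\subset S^1(\Hn)$ be a subspace on which
\begin{equation}\label{eq:hyp}
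\rho^2\|H\varphi\|_{-1}\leq\|\varphi\|_{L_2(U_\rho)}\qquad\text{and}\qquad\|\varphi\|_{L_2(U_{2\rho})}\leq4\|\varphi\|_{L_2(U_\rho)}\,.
\end{equation}
Then $\dim W\leq C\rho^{-3/2}|U_{2\rho}|$.
\end{lemma}

With $\rho^{-1}$ in place of $\rho^{-3/2}$ this would follow from a plain cut-off argument. The gain makes the bound summable over dyadic scales. It comes from the fact, well known in guiding center theory, that the leading cut-off error lies in the neighboring Landau levels.

\begin{proof}
Convolving $\chi_{U_{3\rho/2}}$ on the right with a mollifier supported in $K_{\rho/2}$, we obtain a smooth function $0\leq\psi\leq1$ which equals one on $U_\rho$ and vanishes outside $U_{2\rho}$. Its horizontal derivatives of order $i\leq3$ are bounded by $C\rho^{-i}$. For $\varphi\in W$ let $v:=\psi\varphi$. By \eqref{eq:hyp},
\begin{equation}\label{eq:hyp2}
\|H\varphi\|_{-1}\leq\rho^{-2}\|v\|\,,\qquad\|\varphi\|_{L_2(U_{2\rho})}\leq4\|v\|\,.
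\end{equation}
Since $H$ is injective, so is the map $\varphi\mapsto v$.

Let $Z_j^\pm:=X_j\pm iY_j$. From $[X_j,Y_j]=-iB$ we get
\begin{equation}\label{eq:ladder}
(H\pm2B)Z_j^\pm=Z_j^\pm H\,.
\end{equation}
For $\phi\in C_0^\infty(\Hn)$ the product rule can be written as
\begin{equation}\label{eq:product}
H(\phi\varphi)=\phi H\varphi-(L\phi)\varphi-\sum_{j,\pm}Z_j^\pm\big((Z_j^\mp\phi)\varphi\big)\,.
\end{equation}
The operators $Z_j^\pm$ are bounded from $L_2$ to $S^{-1}$, and multiplication by $\phi$ has norm at most $C(\|\phi\|_\infty+\|\nabla\phi\|_\infty)$ on $S^{-1}$. Taking $\phi=\psi$ and $\phi=Z_j^\mp\psi$ in \eqref{eq:product} and using \eqref{eq:hyp2}, we find
\begin{equation}\label{eq:first}
\|Hv\|_{-1}\leq C\rho^{-1}\|v\|\,,\qquad\big\|H\big((Z_j^\mp\psi)\varphi\big)\big\|_{-1}\leq C\rho^{-2}\|v\|\,.
\end{equation}

Let $P_1$ be the projection corresponding to the set $\{|L-1|\leq\min\{1/2,|B|\}\}$. On its range $L$ and $B$ are bounded by $3/2$. By \eqref{eq:ladder} the operators $Z_j^\mp P_1$ are therefore bounded from $L_2$ to $S^1$, and by duality the operators $P_1Z_j^\pm$ are bounded from $S^{-1}$ to $L_2$. Moreover $|H\pm2B|\geq|B|$ on the range of $P_1$. Hence $g:=Z_j^\pm((Z_j^\mp\psi)\varphi)$ satisfies
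$$
\|BP_1g\|\leq\|(H\pm2B)P_1g\|=\big\|P_1Z_j^\pm H\big((Z_j^\mp\psi)\varphi\big)\big\|\leq C\rho^{-2}\|v\|\,.
$$
For $\phi=\psi$ the first two terms on the right side of \eqref{eq:product} are bounded by $C\rho^{-2}\|v\|$ in $S^{-1}$. Applying $BP_1$ to \eqref{eq:product} we conclude that
\begin{equation}\label{eq:second}
\|BHP_1v\|\leq C\rho^{-2}\|v\|\,.
\end{equation}

Now let $A\geq1$, assume that $\rho\geq4A^2$, and put
$$
E:=\{|L-1|\leq A\rho^{-3/2}\}\cup\{|L-1|\leq A\rho^{-1},\ |B|\leq\rho^{-1/2}\}\,.
$$
A point outside $E$ either satisfies $|L-1|>A\rho^{-1}$, or it lies in the set defining $P_1$ and satisfies $|B(L-1)|>A\rho^{-2}$. Thus \eqref{eq:first} and \eqref{eq:second} give $\|v-P_Ev\|\leq CA^{-1}\|v\|$. We fix $A$, depending only on $n$, such that $CA^{-1}\leq1/2$. By \eqref{eq:window}, $m(E)\leq C\rho^{-3/2}$, and the lemma follows from \eqref{eq:count}.
\end{proof}

The next argument passes from one scale to the next in the manner of the dimension estimates for harmonic functions in \cite{CM,Li}.

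\begin{proof}[Proof of Proposition \ref{solve}]
We have $\|\varphi\|_1\leq\|H\varphi\|_{-1}+2\|\varphi\|$, the embedding $\So(\Omega)\subset L_2$ is compact, and $H$ is injective. Hence $\|H\varphi\|_{-1}$ is an equivalent Hilbert norm on $\So(\Omega)$. Call the resulting space $\mathcal X$. The restriction map $J:\mathcal X\to L_2(U\cap\Omega)$ is compact. Let $W_0\subset\mathcal X$ be spanned by its singular vectors with singular value larger than $\rho_0^2$, and let $Y:=(JW_0)^\perp$.

For $f\in Y$ put $w:=(L+1)^{-1}HJ^*f$. Then $\|w\|_1=\|J^*f\|_{\mathcal X}\leq\rho_0^2\|f\|$. For every $\varphi\in\So(\Omega)$ we have $\langle H\varphi,w\rangle=(\varphi,J^*f)_{\mathcal X}=\langle\varphi,f\rangle$, that is, $Hw=f$ in $\Omega$. It remains to bound $\dim W_0$.

Let $I$ be the largest integer with $2^I\rho_0\leq\rho_1$. We construct spaces $W_0\supset W_1\supset\ldots\supset W_I$ such that the first inequality in \eqref{eq:hyp} holds on $W_i$ with $\rho=2^i\rho_0$. For $i=0$ this is true by definition. Given $W_i$ with $i<I$, let $\rho=2^i\rho_0$ and decompose $W_i=W_i'\oplus W_{i+1}$ in such a way that the form
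$$
\|\varphi\|_{L_2(U_{2\rho})}^2-16\|\varphi\|_{L_2(U_\rho)}^2
$$
is non-positive on $W_i'$ and non-negative on $W_{i+1}$. On $W_{i+1}$ we have
$$
(2\rho)^2\|H\varphi\|_{-1}\leq4\|\varphi\|_{L_2(U_\rho)}\leq\|\varphi\|_{L_2(U_{2\rho})}\,,
$$
as required. Lemma \ref{local} applies to $W_i'$ and gives $\dim W_i'\leq CM(2^i\rho_0)^{-1/2}$. The sum of these dimensions is at most $CM\rho_0^{-1/2}$.

On $W_I$ we have $\|H\varphi\|_{-1}\leq4\rho_1^{-2}\|\varphi\|$. So at least half of $\|\varphi\|^2$ is carried by the spectral interval $|L-1|\leq C\rho_1^{-2}$, and $C\rho_1^{-2}\leq1/2$ if $\rho_*$ is large enough. Since these functions vanish outside $\Omega$, \eqref{eq:count} and \eqref{eq:window} give $\dim W_I\leq C|\Omega|\rho_1^{-2}$.
\end{proof}

\subsection{Edge states in a half-space}\label{sec:half}

Let $\Hn_+:=\{x_1>0\}$ and let $\V:=\{x_1=0\}$, which is a subgroup. The sets $F_r:=K_r\cap\V$ have $2n$-dimensional measure $|F_r|=|F_1|r^{Q-1}$.

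\begin{proposition}\label{edge}
Let $0<\kappa<\kappa_n$. There are $\gamma\in(0,1)$ and $a_0$ with the following property. For every $a\geq a_0$ there is an $R$ such that for every $r\geq R$ there is a finite-dimensional space $\mathcal V_r$ of functions in the domain of $L$, supported in $K_r\cap\{|x_1|\leq a\}$, with $\dim\mathcal V_r\geq\kappa|F_r|$ and
$$
\q_{\Hn_+}(v)\leq-2\gamma\|v\|_1^2\,,\qquad\|Hv\|_{L_2(\Hn_+)}\leq e^{-a/2}\|v\|_1\qquad\text{for all}\ v\in\mathcal V_r\,.
$$
\end{proposition}

We first separate variables. Write points of $\Hn$ as $\omega\circ xe_1$ with $\omega\in\V$ and $x\in\R$, where $e_1$ is the unit vector in the direction $x_1$. This change of variables preserves Lebesgue measure and turns $X_1$ into $\partial_x$ and $Y_1$ into $\partial_{y_1}-4x\partial_t$. Therefore
$$
L=-\partial_x^2+(D-xB)^2+L'\,,\qquad D:=-i\partial_{y_1}\,,\quad L':=-\sum_{j\geq2}(X_j^2+Y_j^2)\,.
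$$
The operators $D$, $B$ and $L'$ on $L_2(\V)$ are left-invariant and commute. A function $\phi(D,B,L')$ is a convolution operator whose kernel has squared $L_2$-norm $\int|\phi|^2\,d\sigma$, where
$$
\int\phi\,d\sigma:=\frac1{16\pi^2}\sum_{k=0}^\infty\binom{k+n-2}{k}\iint_{\R^2}\phi\big(\xi,b,|b|(2k+n-1)\big)\Big(\frac{|b|}{2\pi}\Big)^{n-1}d\xi\,db\,.
$$
For $b\neq0$ let $\h^N$ and $\h^D$ be the Neumann and Dirichlet realizations on $(0,\infty)$ of
$$
\h=\h(\xi,b,e):=-\partial_x^2+(\xi-bx)^2+e\,.
$$
Their eigenvalues are $|b|\mu_j^{N}(\theta)+e$ and $|b|\mu_j^{D}(\theta)+e$, where $\theta=\xi|b|^{1/2}/b$, and they interlace strictly. Consider the open set
$$
\mathcal S:=\big\{(\xi,b,e):\ b\neq0\ \text{and}\ \lambda_j(\h^N)<1<\lambda_j(\h^D)\ \text{for some}\ j\big\}\,.
$$
Substituting $\theta$ for $\xi$ and integrating in $b$ shows that
\begin{equation}\label{eq:sigma}
\sigma(\mathcal S)=\kappa_n\,.
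\end{equation}

\begin{proof}[Proof of Proposition \ref{edge}]
For $(\xi,b,e)\in\mathcal S$ the number $1$ is not an eigenvalue of $\h^D$. So there is a unique solution $f$ of $\h f=f$ on $\R$ which is square integrable at $+\infty$ and satisfies $f(0)=1$. The form domain of $\h^N$ is the sum of that of $\h^D$ and $\C f$, and this sum is orthogonal for the form of $\h^N-1$. Since $\h^N$ has one more eigenvalue below $1$ than $\h^D$, this form is negative at $f$.

Choose a compact set $\mathcal S_0\subset\mathcal S$ with $\sigma(\mathcal S_0)>\kappa$. The function $f$ is a parabolic cylinder function. It depends continuously on the parameters and has Gaussian decay at $+\infty$, locally uniformly in them. Hence, uniformly on $\mathcal S_0$, the value of the form at $f$ is at most $-2\gamma_0<0$, and $e^x(|f|+|f'|)$ is bounded on $[-1,\infty)$.

Let $\Pi:=\chi_{\mathcal S_0}(D,B,L')$. Let $\vartheta\in C_0^\infty(-1,a)$ equal one on $[0,a-1]$, with $\vartheta,\vartheta',\vartheta''$ bounded independently of $a$. For $g\in\ran\Pi$ define
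$$
u(\,\cdot\circ xe_1):=\vartheta(x)\,f(x;D,B,L')\,g\,.
$$
By the spectral theorem there is a constant $C_0$, independent of $a$, such that for all large $a$
\begin{equation}\label{eq:model}
\begin{gathered}
\|u\|_1+\|Lu\|\leq C_0\|g\|\,,\qquad\q_{\Hn_+}(u)\leq-\gamma_0\|g\|^2\,,\\
\|Hu\|_{L_2(\Hn_+)}\leq C_0e^{-a}\|g\|\,.
\end{gathered}
\end{equation}

We now fix $a$ and localize along $\V$, using a concentration argument that goes back to Landau \cite{Lan}. Choose $\eta>0$ with $(1-2\eta)^{Q-1}\sigma(\mathcal S_0)>\kappa$ and put $F:=F_{(1-2\eta)r}$. If $T$ is a left-invariant convolution operator on $\V$ with a square integrable, possibly vector-valued, kernel $k$, then by dominated convergence
\begin{equation}\label{eq:folner}
\|(1-\chi_F)T\chi_F\|_\HS^2=\int_\V|k(\omega)|^2\,|(F\circ\omega)\setminus F|\,d\omega=o(|F|)\qquad\text{as}\ r\to\infty\,.
\end{equation}
The operator $A:=\Pi\chi_F\Pi$ satisfies $0\leq A\leq1$ and $\tr A=\sigma(\mathcal S_0)|F|$, and $\tr(A-A^2)=o(|F|)$ by \eqref{eq:folner} with $T=\Pi$. Its spectral projection $\Pi'$ for the interval $[1/2,1]$ therefore satisfies
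$$
\Pi'\leq2A\,,\qquad\tr\Pi'\geq\tr A-2\tr(A-A^2)=(\sigma(\mathcal S_0)-o(1))|F|\,.
$$
Next let $Tg:=(u,\nabla u,Lu)$, where $u$ is built from $\Pi g$, and regard $Tg$ as a function on $\V$ with values in $L_2((-1,a);\C^{2n+2})$. The operator $T=T\Pi$ is bounded and left-invariant, so it has a square integrable kernel. By \eqref{eq:folner},
$$
\|(1-\chi_F)T\Pi'\|_\HS^2\leq2\|(1-\chi_F)T\chi_F\|_\HS^2=o(|F|)\,.
$$
Thus for any $\epsilon>0$ and all large $r$ there is a subspace of $\ran\Pi'$ of dimension at least $\kappa|F_r|$ on which $\|(1-\chi_F)Tg\|\leq\epsilon\|g\|$.

Fix $\zeta\in C_0^\infty(F_{1-\eta})$ equal to one on $F_{1-2\eta}$, and let $\mathcal V_r$ consist of the functions $v:=\zeta(\delta_{1/r}\omega)\,u$ with $g$ in this subspace. They have the stated support if $\eta r\geq a$. The horizontal derivatives of the cut-off vanish for $\omega\in F$ and are bounded for $|x|\leq a$, uniformly in $r\geq1$. So for $\epsilon$ small enough, depending on $a$, we have
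$$
\|v-u\|_1+\|L(v-u)\|\leq e^{-a}\|g\|\,.
$$
For large $a$ it follows from \eqref{eq:model} that $\q_{\Hn_+}(v)\leq-\frac12\gamma_0\|g\|^2$. In particular $g\mapsto v$ is injective and $\frac12\gamma_0\|g\|^2\leq\|v\|_1^2\leq4C_0^2\|g\|^2$. The two inequalities of the proposition follow, with $\gamma=\gamma_0/(16C_0^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the variational argument of \cite{Fri,Fi,SF} in the following form.

\begin{lemma}\label{var}
Let $\Omega$ be open and of finite measure. Let $\mathcal U\subset S^1(\Omega)$ be a finite-dimensional space of solutions of $Hu=0$ in $\Omega$ on which $\q_\Omega$ is negative definite. Then $\G_\Omega(1)\geq\dim\mathcal U$. In particular, $\G_\Omega\geq0$.
\end{lemma}

\begin{proof}
Let $\varphi\in\ran\chi_{[0,1]}(L_\Omega^D)$ and $u\in\mathcal U$, and suppose that $\chi_{[0,1)}(L_\Omega^N)(\varphi+u)=0$. It suffices to show that $\varphi=u=0$. By the equation for $u$,
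$$
0\leq\q_\Omega(\varphi+u)=\q_\Omega(\varphi)+\q_\Omega(u)\leq0\,.
$$
Hence $u=0$ and $L_\Omega^N\varphi=\varphi$. Testing this equation with restrictions of functions in $S^1(\Hn)$, we see that the extension of $\varphi$ by zero solves $L\varphi=\varphi$ on $\Hn$. So $\varphi=0$.
\end{proof}

Let now $\Omega$ be as in Theorem \ref{main}, let $\nu$ be its perimeter measure and put $\mathcal P:=\Per(\Omega)=\nu(\Hn)$. The rotations $(z,t)\mapsto(Oz,t)$ with $O\in U(n)$ are automorphisms which preserve $L$, $|\nabla u|$ and the distance. We use the blow-up theorem of Franchi, Serapioni and Serra Cassano \cite[Theorem 4.1]{FSSC}, together with the fact that $\nu$ is carried by the reduced boundary \cite{Amb,FSSC}. These results say that for $\nu$-almost every $p$ there is a map $\Phi_p$, a rotation followed by the left translation by $p$, such that
\begin{equation}\label{eq:blow}
s^{-Q}\big|\big(\Phi_p^{-1}(\Omega)\,\triangle\,\Hn_+\big)\cap K_s\big|\to0\,,\qquad\frac{\nu(K(p,s))}{|F_s|}\to1\qquad\text{as}\ s\to0\,.
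\end{equation}

Fix $0<\kappa<\kappa_n$ and $0<\eta<1/2$. By Egorov's theorem there is a compact set $\Sigma$ with $\nu(\Sigma)\geq(1-\eta)\mathcal P$ on which both limits in \eqref{eq:blow} are uniform. Choose $s_*>0$ such that
\begin{equation}\label{eq:dens}
\tfrac12|F_s|\leq\nu(K(p,s))\leq(1+\eta)|F_s|\qquad\text{for}\ p\in\Sigma\,,\ s\leq s_*\,.
\end{equation}
Take $\gamma$ and $a_0$ from Proposition \ref{edge} and fix $a\geq\max\{a_0,\rho_*,\eta^{-2}\}$ with
\begin{equation}\label{eq:a}
2a^2e^{-a/2}\leq\gamma/4\,.
\end{equation}
Take the corresponding $R$. Put $J:=\lceil1/\eta\rceil$ and $r_j:=\eta^{j-J}R$ for $1\leq j\leq J$. None of these quantities depends on $h:=\lambda^{-1/2}$, which from now on is assumed to be sufficiently small.

\emph{Step 1. Packing the boundary.} Let $\Sigma_1:=\Sigma$. Given $\Sigma_j$, let $\Gamma_j\subset\Sigma_j$ be a maximal set of points at mutual distance at least $2hr_j$, and put
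$$
\Sigma_{j+1}:=\Sigma_j\setminus\bigcup_{p\in\Gamma_j}K(p,(1+\eta)hr_j)\,,\qquad A_j:=\#\Gamma_j\,|F_{hr_j}|\,.
$$
The balls $K(p,hr_j)$ with $p\in\Gamma_j$ and $1\leq j\leq J$ are pairwise disjoint. By \eqref{eq:dens}, $\sum_jA_j\leq2\mathcal P$, so $A_i\leq2\eta\mathcal P$ for some $i$. By maximality, $\Sigma_i$ is covered by the balls $K(p,2hr_i)$ with $p\in\Gamma_i$, and hence $\nu(\Sigma_i)\leq2^QA_i$. The removed balls have total measure at most $(1+\eta)^Q\sum_jA_j$. Since $\nu(\Sigma)\geq(1-\eta)\mathcal P$, we obtain
\begin{equation}\label{eq:pack}
(1-C\eta)\mathcal P\leq\sum_{j=1}^JA_j\leq2\mathcal P\,.
\end{equation}

\emph{Step 2. Approximate solutions.} Let $\Omega_h:=\delta_{1/h}\Omega$. For $p\in\Gamma_j$ we transplant the space $\mathcal V_{r_j}$ by the map $\delta_{1/h}\Phi_p\delta_h$, which is again a rotation followed by a left translation. The resulting spaces have disjoint supports. Let $\mathcal V$ be their sum and let $U$ be the union of the images of the slabs $K_{r_j}\cap\{|x_1|\leq a\}$. By \eqref{eq:pack},
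$$
\dim\mathcal V\geq\kappa(1-C\eta)\,\mathcal P\,h^{1-Q}\,.
$$
The spaces $\mathcal V_{r_1},\ldots,\mathcal V_{r_J}$ are fixed and finite-dimensional. So the functions $|v|^2+|\nabla v|^2+|Hv|^2$, with $v$ in their unit spheres, are uniformly integrable. By \eqref{eq:blow}, in each of our balls $\Omega_h$ differs from the transplanted half-space by a set whose measure tends to zero uniformly as $h\to0$. Hence for small $h$
\begin{equation}\label{eq:approx}
\q_{\Omega_h}(v)\leq-\gamma\|v\|_1^2\,,\qquad\|Hv\|_{L_2(\Omega_h)}\leq2e^{-a/2}\|v\|_1\qquad\text{for all}\ v\in\mathcal V\,.
\end{equation}

\emph{Step 3. The neighborhoods of $U$.} We claim that
\begin{equation}\label{eq:mink}
|U_\rho|\leq C\,\mathcal P\,h^{1-Q}\rho\qquad\text{for}\ a\leq\rho\leq s_*/h\,.
\end{equation}
The $\rho$-neighborhood of a slab with $r_j\geq\rho$ has measure at most $4\rho|F_{2r_j}|$, and by \eqref{eq:pack} the sum of these measures obeys the claimed bound. The $\rho$-neighborhoods of the other slabs lie within distance $2\rho$ of $\delta_{1/h}\Sigma$. By \eqref{eq:dens}, a maximal $2\rho$-separated subset of $\delta_{1/h}\Sigma$ has at most $2\mathcal Ph^{1-Q}/|F_\rho|$ points. The balls of radius $4\rho$ around these points cover those neighborhoods, and \eqref{eq:mink} follows.

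\emph{Step 4. Exact solutions.} We apply Proposition \ref{solve} to $\Omega_h$ and $U$, with $\rho_0=a$ and $\rho_1=s_*/h$. The functions $v\in\mathcal V$ for which $f:=(Hv)|_{\Omega_h}$ belongs to $Y$ form a subspace $\mathcal V'$ of codimension at most
$$
C\big(\eta\,\mathcal P\,h^{1-Q}+|\Omega|\,s_*^{-2}h^{2-Q}\big)\,.
$$
For $v\in\mathcal V'$ the corresponding $w$ satisfies $\|w\|_1\leq\frac\gamma4\|v\|_1$, by \eqref{eq:a} and \eqref{eq:approx}. The function $u:=(v-w)|_{\Omega_h}$ depends linearly on $v$, solves $Hu=0$ in $\Omega_h$, and satisfies
$$
\q_{\Omega_h}(u)\leq\q_{\Omega_h}(v)+2\|v\|_1\|w\|_1+\|w\|_1^2\leq-\tfrac\gamma4\|v\|_1^2\,.
$$
By Lemma \ref{var}, $\G_\Omega(h^{-2})=\G_{\Omega_h}(1)\geq\dim\mathcal V'$. Therefore
$$
\liminf_{h\to0}h^{Q-1}\G_\Omega(h^{-2})\geq\big(\kappa(1-C\eta)-C\eta\big)\,\mathcal P\,.
$$
Letting $\eta\to0$ and then $\kappa\to\kappa_n$ proves \eqref{eq:main}.

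To deduce \eqref{eq:index}, let $\lambda=\lambda_j(L_\Omega^D)$. Applying \eqref{eq:count} with $E=\{L\leq2\lambda\}$ to the span of the first $j$ Dirichlet eigenfunctions gives $j\leq C|\Omega|\lambda^{Q/2}$. By the isoperimetric inequality $|\Omega|^{1-1/Q}\leq C\Per(\Omega)$, see \cite{Pan,GN1}, we get $j^{1-1/Q}\leq C\Per(\Omega)\lambda^{(Q-1)/2}$. So \eqref{eq:index} follows from \eqref{eq:main}. This completes the proof of Theorem \ref{main}.

\section{Two complements}\label{sec:ext}

\subsection{Smooth domains}

For smooth domains the lower bound of Theorem \ref{main} gives the true size of the gap.

\begin{theorem}\label{sharp}
The constant $\kappa_n$ is finite. If $\Omega\subset\Hn$ is a bounded domain with $C^\infty$ boundary, then
\begin{equation}\label{eq:mean}
\lim_{\Lambda\to\infty}\Lambda^{-(Q+1)/2}\int_0^\Lambda\Big|\G_\Omega(\lambda)-\kappa_n\Per(\Omega)\,\lambda^{(Q-1)/2}\Big|\,d\lambda=0\,.
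\end{equation}
In particular, equality holds in \eqref{eq:main}. Moreover, if $\lambda_{j+\ell_j}(L_\Omega^N)<\lambda_j(L_\Omega^D)$ for all large $j$, then $\liminf_{j\to\infty}\ell_j/j^{1-1/Q}<\infty$.
\end{theorem}

\begin{proof}
Let $\phi\geq0$ be an even Schwartz function which is positive on $[-1,1]$ and has Fourier transform supported in $[-1,1]$. Then $F(s):=\int_s^\infty s'\phi(s')\,ds'$ is a non-negative even Schwartz function whose Fourier transform is also supported in $[-1,1]$. Let $k_h$ be the diagonal of the integral kernel of $F(h\sqrt{L_\Omega^N})-F(h\sqrt{L_\Omega^D})$, so that
$$
\int_\Omega k_h=\int_0^\infty\G_\Omega(s^2/h^2)\,s\,\phi(s)\,ds\,.
$$
We will show that $\kappa_n<\infty$ and
\begin{equation}\label{eq:trace}
\lim_{h\to0}h^{Q-1}\int_\Omega k_h=\kappa_n\Per(\Omega)\int_0^\infty s^Q\phi(s)\,ds\,.
\end{equation}
This suffices. Indeed, by Theorem \ref{main} and dominated convergence, the negative part of $h^{Q-1}\G_\Omega(s^2/h^2)-\kappa_n\Per(\Omega)s^{Q-1}$ tends to zero in $L_1(s\phi\,ds)$. By \eqref{eq:trace} so does the positive part, and \eqref{eq:mean} follows. For the last assertion, note that $\G_\Omega(\lambda)\geq\ell_j$ if $j$ is the number of Dirichlet eigenvalues in $[0,\lambda]$. Packing disjoint balls into $\Omega$ shows that this number is at least a positive multiple of $\lambda^{Q/2}$ for large $\lambda$.

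\emph{A priori bounds.} In the rest of this proof constants may depend on $\Omega$. The domain is non-tangentially accessible \cite{MM}, so the Sobolev inequality with exponent $2Q/(Q-2)$ holds in $S^1(\Omega)$ \cite{GN1,GN2}. Consequently both heat kernels are bounded by $Ct^{-Q/2}$ for $t\leq1$ \cite[Section 2.4]{Dav}. Hence the diagonals of both operators $F(h\sqrt{L_\Omega^\#})$, $\#\in\{N,D\}$, are bounded by $Ch^{-Q}$ for $h\leq1$. By finite speed of propagation for the wave equation \cite{Sik}, $k_h$ vanishes at Euclidean distance more than $Ch$ from $\partial\Omega$.

\emph{Blow-up.} Let $p\in\partial\Omega$ be non-characteristic, and let $\Phi_p$ be as in \eqref{eq:blow}. Put $\Omega_h:=\delta_{1/h}\Phi_p^{-1}(\Omega)$. Every compact subset of $\{x_1>0\}$ is eventually contained in $\Omega_h$, and every compact subset of $\{x_1<0\}$ is eventually disjoint from it.

We claim that the resolvents $(L_{\Omega_h}^\#+1)^{-1}$, extended by zero to $L_2(\Hn)$, converge strongly to that of the half-space. Let $u_h$ be the image of a fixed function $f$. The pairs $(\chi_{\Omega_h}u_h,\chi_{\Omega_h}\nabla u_h)$ are bounded in $L_2$, and any weak limit has the form $(\chi_{\Hn_+}u,\chi_{\Hn_+}\nabla u)$ with $u\in S^1(\Hn_+)$. In the Dirichlet case the extension of $u$ by zero lies in $S^1(\Hn)$. Left translation by small multiples of $e_1$, mollification and truncation show that then $u\in\So(\Hn_+)$. They also show that restrictions of functions in $C_0^\infty(\Hn)$ are dense in $S^1(\Hn_+)$. We can therefore pass to the limit in the weak formulation, which identifies $u$ as the half-space resolvent applied to $f$. Since $\|u_h\|_{S^1(\Omega_h)}^2=\langle u_h,f\rangle$ converges to $\|u\|_{S^1(\Hn_+)}^2$, the convergence is strong.

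For $x>0$ the Dirac mass at $xe_1$ can be written as $(L+1)^\ell f_1+f_2$, with $\ell$ large and with $f_1,f_2\in L_2$ compactly supported in $\Hn_+$. To see this, cut off the fundamental solution of $(L+1)^\ell$, which is smooth away from its pole. Thus the diagonal of $F(\sqrt{L_{\Omega_h}^\#})$ at $xe_1$ is a sum of four matrix elements, between $f_1$ and $f_2$, of continuous functions of $L_{\Omega_h}^\#$ that vanish at infinity. It therefore converges to the corresponding diagonal $k^\#(x)$ for the half-space. In particular $k^N$ and $k^D$ are bounded, and
$$
h^Qk_h\big(\Phi_p(hxe_1)\big)\to k^N(x)-k^D(x)\,.
$$

\emph{The half-space.} By the separation of variables in Subsection \ref{sec:half},
$$
k^\#(x)=\int F\big(\sqrt{\h^\#}\big)(x,x)\,d\sigma\,.
$$
The two integrands are non-negative, and by finite speed of propagation they coincide for $x>1$. So Fubini's theorem applies and gives
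$$
\int_0^\infty(k^N-k^D)\,dx=\int\tr\Big(F\big(\sqrt{\h^N}\big)-F\big(\sqrt{\h^D}\big)\Big)\,d\sigma=\kappa_n\int_0^\infty s^Q\phi(s)\,ds\,.
$$
In the last step we used \eqref{eq:sigma} and the fact that $\sigma$ is homogeneous of degree $Q-1$ under $(\xi,b,e)\mapsto(s\xi,s^2b,s^2e)$. In particular $\kappa_n<\infty$.

\emph{Integration over the boundary.} Near a compact set of non-characteristic points, $(p,s)\mapsto\Phi_p(se_1)$ is a smooth system of coordinates, because $\Phi_p(se_1)$ moves from $p$ along the inner horizontal normal. In these coordinates Lebesgue measure is $(1+O(s))\,d\nu(p)\,ds$. Let $0\leq\zeta\leq1$ be a smooth function vanishing near the characteristic set. By dominated convergence,
$$
h^{Q-1}\int_\Omega\zeta k_h\to\int\zeta\,d\nu\ \int_0^\infty(k^N-k^D)\,dx\,.
$$
By the a priori bounds, $\limsup_{h\to0}h^{Q-1}\int_\Omega(1-\zeta)|k_h|$ is at most a constant times the integral of $1-\zeta$ over $\partial\Omega$ with respect to Euclidean surface measure. This can be made arbitrarily small, since the characteristic set is closed and has surface measure zero \cite{Der}. This proves \eqref{eq:trace}.
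\end{proof}

\subsection{Arbitrary bounded sets in Carnot groups}

Let $\mathbb G$ be a Carnot group with stratified Lie algebra $V_1\oplus V_2\oplus\cdots$ and an inner product on $V_1$. The sub-Laplacian $L$, its realizations on open sets and the gap $\G_\Omega$ are defined as before; see \cite{FHL}. The following result gives, for large $j$, an arbitrarily large shift in the setting of that paper.

\begin{theorem}\label{carnot}
Let $\mathbb G$ be a non-abelian Carnot group and let $\Omega\subset\mathbb G$ be a non-empty bounded open set. Then $\G_\Omega(\lambda)\to\infty$ as $\lambda\to\infty$. Thus for every $\ell\in\N$ one has $\lambda_{j+\ell}(L_\Omega^N)<\lambda_j(L_\Omega^D)$ for all sufficiently large $j$.
\end{theorem}

The proof is a localized version of the averaging over Landau states in \cite{FL}.

\begin{proof}
Lemma \ref{var} holds for bounded subsets of $\mathbb G$, and at any energy, with the same proof. Choose a non-zero linear functional $\alpha$ on $V_2$. The skew form $\alpha([\cdot,\cdot])$ on $V_1$ is non-zero. Hence there is an orthonormal basis $X_1,Y_1,\ldots,X_r,Y_r,W_1,\ldots$ of $V_1$, with $r\geq1$, in which its only non-zero entries above the diagonal are $\alpha([X_j,Y_j])=-b_j<0$.

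In exponential coordinates let $z_j=(x_j,y_j)$ be the components along $X_j$ and $Y_j$, and let $t$ be $\alpha$ applied to the component in $V_2$. On functions of $z\in\R^{2r}$ and $t$ we have $X_j=\partial_{x_j}+\frac12b_jy_j\partial_t$, $Y_j=\partial_{y_j}-\frac12b_jx_j\partial_t$ and $W_i=0$. With $\tau:=\lambda/\sum_jb_j$, the function
$$
u_0:=\exp\Big(i\tau t-\tfrac\tau4\sum_jb_j|z_j|^2\Big)
$$
is annihilated by each $X_j+iY_j$ and therefore solves $Lu_0=\lambda u_0$. So do its left translates $u_a$ by $a\in\R^{2r}\subset V_1$. We have $|u_a|^2=g_\tau(z-a)$, where $g_\tau(z):=\exp(-\frac\tau2\sum_jb_j|z_j|^2)$, and $|\nabla u_a|\leq C\tau|z-a||u_a|$.

Let $\varrho$ be the density of the image of $\chi_\Omega$ times Haar measure under the projection to $z$. It is non-negative, bounded, compactly supported and not zero. From $|\nabla u_a|^2-\lambda|u_a|^2=-\frac12L|u_a|^2$ we get
\begin{equation}\label{eq:gauss}
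\q(u_a):=\int_\Omega\big(|\nabla u_a|^2-\lambda|u_a|^2\big)=\frac12\int_{\R^{2r}}\varrho(z)\,(\Delta g_\tau)(z-a)\,dz\,.
\end{equation}

There are infinitely many points of $\R^{2r}$ having no neighborhood in which $\Delta\varrho\geq0$ in the sense of distributions. Otherwise $\varrho$ would be subharmonic outside a finite set. Being bounded, it would be subharmonic on all of $\R^{2r}$, which contradicts the maximum principle. So for given $\ell$ there are functions $0\leq f_1,\ldots,f_\ell\in C_0^\infty(\R^{2r})$ with pairwise disjoint supports and $\int\varrho\,\Delta f_i<0$. By \eqref{eq:gauss},
$$
\Big(\int g_\tau\Big)^{-1}\int f_i(a)\,\q(u_a)\,da\to\frac12\int\varrho\,\Delta f_i<0\qquad\text{as}\ \tau\to\infty\,.
$$
Hence there is a $c>0$ such that for all large $\tau$ there are points $a_i$ in the support of $f_i$ with $\q(u_{a_i})\leq-c\tau^{-r}$. These points stay a fixed distance apart, so the off-diagonal entries $\q(u_{a_i},u_{a_k})$ are exponentially small in $\tau$. Thus for large $\lambda$ the matrix of $\q$ on $u_{a_1},\ldots,u_{a_\ell}$ is negative definite, and Lemma \ref{var} gives $\G_\Omega(\lambda)\geq\ell$.
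\end{proof}

\end{document}
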